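\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{K-theory of equivariant quantization for arbitrary Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed Poisson manifold with a compact Lie group action has an equivariant strict quantization, over an interval of Planck constants, that preserves equivariant $K$-theory. For a symplectic manifold and a finite group, the quantized algebras can be chosen simple with a unique trace.
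\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a $C^*$-algebra on which $\R^n$ acts. Every skew-symmetric matrix $J$ then gives a bracket on the smooth elements, and Rieffel \cite{R1,R2} quantized this bracket without changing the $K$-groups. Tang and Yao \cite{TY} showed that the equivariant $K$-groups are also unchanged when a compact group normalizes the action and preserves $J$.

These theorems apply to few brackets. On a closed connected symplectic manifold, an $\R^n$-action that induces the bracket must be transitive, so the manifold is a torus. For other brackets, less is known; see \cite{R3} for the questions involved. Berezin--Toeplitz quantization \cite{BMS,BU} gives matrix algebras for a discrete set of Planck constants, and loses almost all of the $K$-theory. Natsume, Nest and Peter \cite{NNP} obtained a quantization over an interval for closed symplectic manifolds with $\pi_2=0$ and exact fundamental group. Li \cite{Li} quantized all almost Poisson manifolds, by maps that do not preserve the involution. Invariance of $K$-theory is known for special families, such as the quantum homogeneous spaces of \cite{NT}.

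In this paper we remove the group law from the setting of \cite{TY}. Let $\beta$ be a continuous action of a compact Lie group $G$ on a separable unital $C^*$-algebra $A$. Let $V$ be a finite-dimensional real representation of $G$, and let $J\in\Lambda^2V$ be invariant. Let $\alpha:V\to\operatorname{Aut}(A)$ be a strongly continuous \emph{map} with
\begin{equation}\label{eq:cov}
\alpha_0=\mathrm{id},\qquad \beta_g\alpha_z=\alpha_{gz}\beta_g .
\end{equation}
Fix an invariant unital $*$-subalgebra $A^\infty$ whose $G$-finite elements are dense in $A$. For $a\in A^\infty$ we assume that $(w,z)\mapsto\alpha_w\alpha_z(a)$ is smooth and that $\delta_ja=\partial_{z_j}\alpha_z(a)|_{z=0}$ lies in $A^\infty$. Put
\begin{equation}\label{eq:bracket}
\{a,b\}=\sum_{j,k}J_{jk}\,\delta_j(a)\,\delta_k(b).
\end{equation}
The derivations $\delta_j$ need not commute, and this allows all Poisson brackets.

\begin{example}\label{ex:poisson}
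Let $G$ act on a closed Poisson manifold $M$, preserving the bracket. Embed $M$ equivariantly in an orthogonal representation $W$ with coordinates $x_k$, and give $M$ the induced metric. Let $V=W\oplus W$ with its canonical bivector. Let $\alpha_{(q,p)}$ be the pull-back by the time-one flow of
\[
\sum_k q_k\nabla x_k+\tfrac12\sum_kp_k\{x_k,\cdot\}.
\]
Since $df=\sum_k(\nabla x_k)(f)\,dx_k$, formula \eqref{eq:bracket} gives the original bracket on $A^\infty=C^\infty(M)$.
\end{example}

An \emph{equivariant strict quantization} consists of two things. The first is a continuous field $(A_\hbar)_{0\le\hbar\le\hbar_0}$ of unital $C^*$-algebras, with $\hbar_0>0$ and $A_0=A$, whose section algebra $\cA$ carries a continuous fibrewise $G$-action extending $\beta$. The second is an equivariant unital $*$-linear map $Q:A^\infty\to\cA$ with $Q_0(a)=a$ and
\begin{equation}\label{eq:strict}
Q_\hbar(a)Q_\hbar(b)=Q_\hbar(ab)+\tfrac{i\hbar}2Q_\hbar(\{a,b\})+o(\hbar).
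\end{equation}
It \emph{preserves $K$-theory} if every evaluation map $\ev_\hbar:\cA\to A_\hbar$ induces an isomorphism on $K^H_\bullet(\cdot)=K_\bullet(\cdot\rtimes H)$ for every closed subgroup $H\subset G$. It is a \emph{strict deformation quantization} in Rieffel's sense if each $Q_\hbar$ is injective with a dense $*$-subalgebra as its range.

\begin{theorem}\label{thm:main}
The bracket \eqref{eq:bracket} has an equivariant strict quantization that preserves $K$-theory. In particular,
\[
K_\bullet(A_\hbar\rtimes G)\cong K_\bullet(A\rtimes_\beta G),\qquad\bullet=0,1.
\]
Suppose that every irreducible representation of $G$ has infinite multiplicity in $A^\infty$. Then the quantization can be chosen to be a strict deformation quantization on a dense invariant $*$-subalgebra closed under the bracket.
\end{theorem}

The theorem applies to every closed Poisson $G$-manifold. There the multiplicity condition holds whenever some orbit is free and of positive codimension. It cannot be omitted, by Wassermann's theorem on the two-sphere \cite{W}.

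The algebras that we construct for Theorem \ref{thm:main} have no trace. A second construction produces algebras that are closer to noncommutative tori.

\begin{theorem}\label{thm:trace}
Let a finite group $G$ act effectively and symplectically on a closed connected symplectic manifold $(M,\omega)$ of positive dimension. There is an equivariant strict quantization of $C^\infty(M)$ that preserves $K$-theory, such that for $\hbar>0$ the map $Q_\hbar$ has dense range and $A_\hbar$ is simple and exact with a unique tracial state $\tau_\hbar$. As $\hbar\to0$, the functionals $\tau_\hbar\circ Q_\hbar$ converge to the normalized Liouville measure.
\end{theorem}

Both theorems are existence results of first order in $\hbar$. For the two-sphere, Hawkins \cite{Haw} showed that no quantization of second order exists over an interval. Sections \ref{sec:main} and \ref{sec:trace} contain the two proofs, and Section \ref{sec:ex} gives examples.

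\section{Proof of the main theorem}\label{sec:main}

Near $z=0$ the group law holds to first order, so Weyl quantization satisfies \eqref{eq:strict} locally. We compress it by a projection that stays in this region and has the $K$-class of the unit. The proof has three steps.

The linear map $z_j=q_j+\frac12\sum_kJ_{kj}p_k$ carries the canonical bivector of $V\oplus V$ to $J$. After composing $\alpha$ with it, we may assume that $V=\C^N$, that $J$ is standard and that $G$ acts unitarily. Throughout this section, $h=\hbar^{1/3}$.

\medskip
\noindent{\bf Step I.} Let $\cF$ be the Fock space of $V$, with vacuum $\Omega$. A \emph{symbol} is a smooth function $F$ from $V$ to a $C^*$-algebra $B$, all of whose derivatives are bounded. Its Weyl quantization $\Op(F)$, with Planck constant $h$, acts on the Hilbert module $\cF\otimes B$. We write $F=O(h^k)$ if $F$ and each of its derivatives are uniformly $O(h^k)$. We use the following standard facts \cite{R1,Z}.

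\begin{itemize}
\item If $F=O(h^k)$, then $\|\Op(F)\|=O(h^k)$.
\item If $dF=O(h^k)$ and $dF'=O(h^l)$, then
\begin{equation}\label{eq:weyl}
\Op(F)\Op(F')=\Op(FF')+\tfrac{ih}2\Op(\{F,F'\}_V)+O(h^{k+l+2}),
\end{equation}
and the middle term on the right is $O(h^{k+l+1})$.
\item The Weyl unitaries $W(w)$ satisfy $W(w)^*\Op(F)W(w)=\Op(F(\cdot+w))$.
\item If $F$ has compact support, then $\Op(F)\in\cK(\cF)\otimes B$. If $F$ is homogeneous of degree zero outside a compact set, then $\Op(F)$ is norm continuous in $h>0$.
\end{itemize}
All of these constructions are $G$-equivariant.

Choose an equivariant map $\kappa\in C_c^\infty(V,V)$ with $\kappa(z)=z$ for $|z|\le5$. For $a\in A^\infty$ put
\[
\tilde a(z)=\alpha_{h\kappa(z)}(a),\qquad \hat a=\Op(\tilde a).
\]
The map $a\mapsto\tilde a$ is a $*$-homomorphism, and $\tilde a=a+h\sum_j\kappa_j\delta_ja+O(h^2)$. By \eqref{eq:weyl},
\begin{equation}\label{eq:local}
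\hat a=a+O(h),\qquad
\hat a\,\hat b=\widehat{ab}+\tfrac{i\hbar}2\big(\{a,b\}+\Op(F_{a,b})\big)+O(h^4).
\end{equation}
Here $F_{a,b}=\sum_{j,k}(\{\kappa_j,\kappa_k\}_V-J_{jk})\,\delta_ja\,\delta_kb$ vanishes for $|z|\le5$.

\medskip
\noindent{\bf Step II.} Let $\Lambda^\pm$ be the even and odd parts of the exterior algebra of $V$.

\begin{prop}\label{prop:P}
There is a separable unital $G$-algebra $B\supset A$, whose inclusion is a $KK^G$-equivalence, and there are invariant projections $P_h\in\cK(\cF\otimes\Lambda^+)\otimes B$, defined and norm continuous for small $h>0$, with the following properties.
\begin{enumerate}
\item $[P_h,\hat a]=O(h^2)$ for $a\in A^\infty$.
\item $\Op(F)P_h=O(h)$ for every scalar symbol $F$ that vanishes for $|z|\le5$.
\item $P_h$ is full, and $\|P_haP_h\|\to\|a\|$ for $a\in A$.
\item Let $U$ be a finite-dimensional representation of a closed subgroup $H$, and let $e\in A\otimes\End(U)$ be an invariant projection. For small $h$, the almost projection $P_heP_h$ represents $[e]\in K_0^H(B)$. The same holds for loops of such projections.
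\end{enumerate}
\end{prop}

\begin{proof}
\emph{The algebra.} Consider the equivariant Hilbert $A$-module
\[
\mathcal E=\big(L^2(V)\otimes\Lambda^-\otimes A\big)\oplus A .
\]
Let $A$ act on the left by $(a\xi)(w)=\alpha_w(a)\xi(w)$ on the first summand and by multiplication on the second. This action is equivariant by \eqref{eq:cov}. Let $B$ be the Toeplitz algebra of $\mathcal E$. It is generated by $A$ and elements $\ell(\xi)$, $\xi\in\mathcal E$, with
\[
\ell(\xi)^*\ell(\xi')=\langle\xi,\xi'\rangle,\qquad a\,\ell(\xi)\,b=\ell(a\xi b).
\]
By Pimsner's theorem \cite[\S4]{Pi}, whose proof is equivariant, $A\to B$ is a $KK^G$-equivalence.

The first summand gives an isometric module map
\[
S:L^2(V)\otimes\Lambda^-\otimes B\to B,\qquad \xi\otimes b\mapsto\ell(\xi\otimes1)b.
\]
It carries multiplication by the function $w\mapsto\alpha_w(a)$ to multiplication by $a$. The second summand gives an isometry $u\in B$ that commutes with $A$ and satisfies $u^*S=0$.

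\smallskip
\emph{A recentring operator.} Choose real radial functions $\chi,\psi\in C_c^\infty(V)$ as follows. The function $\chi$ is supported in $|z|\le1$ and has $\int\chi^2=1$. The function $\psi$ is supported in $|w|\le4$ and equals $1$ on $|w|\le3$. Define $x_0:\cF\to L^2(V)\otimes\cF$ by
\[
(x_0\phi)(hw)=h^{-N}\psi(w)\Op(\chi)W(w)^*\phi .
\]
This operator moves the part of $\phi$ near $w$ to the origin and records $w$. Its kernel is a continuous compactly supported function with values in $\cK(\cF)$. Hence $x_0$ is compact, and it is norm continuous in $h$. Put
\[
x=Sx_0:\ \cF\otimes\Lambda^-\otimes B\to\cF\otimes\Lambda^0\otimes B\subset\cF\otimes\Lambda^+\otimes B .
\]
This is an invariant compact operator of Hilbert modules.

The commutator $\hat ax-x\hat a$ has the same form as $x$, with $\Op(\chi)$ replaced by
\[
k(w)=\Op(\alpha_{hw}\tilde a)\Op(\chi)-\Op(\chi)\Op(\tilde a(\cdot+w)).
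\]
Its norm is at most $(\int\psi(w)^2\|k(w)\|^2dw)^{1/2}$. For $|z|\le1$ and $|w|\le4$, Taylor's formula gives
\[
\alpha_{hw}\alpha_{hz}(a)-\alpha_{h(z+w)}(a)=O(h^2),
\]
together with all derivatives. Since $d\tilde a=O(h)$, formula \eqref{eq:weyl} gives $k(w)=O(h^2)$ uniformly on the support of $\psi$. Thus
\begin{equation}\label{eq:xcomm}
[\hat a,x]=O(h^2).
\end{equation}
The same kernel estimate shows that $x\Op(F)=O(h)$ for every matrix-valued symbol $F$ vanishing on $|z|\le5$. We also have
\[
x^*x=\int\psi(w)^2\Op(\chi(\cdot-w))^2\,dw=\Op(\psi^2*\chi^2)+O(h),
\]
and $\psi^2*\chi^2=1$ on $|z|\le2$.

\smallskip
\emph{The projection.} Let $c(z):\Lambda^-\to\Lambda^+$ be Clifford multiplication. Put $\eta(z)=\rho(|z|)c(z)/|z|$, where $\rho$ is a smooth real function with $\rho=0$ on $[0,1]$ and $\rho=1$ on $[2,\infty)$. The Bott operator
\[
\Op(\eta):\cF\otimes\Lambda^-\to\cF\otimes\Lambda^+
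\]
is unitary modulo compact operators. With the usual convention for $c$, its equivariant index is $-1\in R(G)$, as for the supersymmetric harmonic oscillator. Set
\[
v=\Op(\eta)+x .
\]
This use of $x$ is modelled on the scaling elements of Blackadar and Cuntz \cite{BC}. As $\eta^*\chi=0$, we have $\Op(\eta)^*x=O(h)$. Therefore
\[
v^*v=\Op(\eta^*\eta+\psi^2*\chi^2)+O(h).
\]
The symbol on the right is scalar and at least $1$. Applying \eqref{eq:weyl} to its square root gives $v^*v\ge\frac12$ for small $h$. So
\[
P_h=1-v(v^*v)^{-1}v^*
\]
is an invariant projection, and it is norm continuous in $h$. It is compact because $v$ is unitary modulo compact operators.

\smallskip
\emph{Verification.} Formula \eqref{eq:weyl} gives $[\hat a,\Op(\eta)]=O(h^2)$. With \eqref{eq:xcomm} for $a$ and $a^*$, we see that $v$ and $v^*$ commute with $\hat a$ up to $O(h^2)$. This proves (1). By \eqref{eq:local} and density, it also shows that $v$ and $P_h$ asymptotically commute with every element of $A$.

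For $F$ as in (2) we have $F\eta\eta^*=F$ and $\Op(F\eta)x^*=O(h)$. Hence
\[
0=\Op(F\eta)v^*P_h=\Op(F)P_h+O(h),
\]
which proves (2).

For (3), let $\zeta=\Omega\otimes1\otimes u$. Then $\langle\zeta,\zeta\rangle=1$, $a\zeta=\zeta a$ and $x^*\zeta=0$. Since $\eta$ vanishes near the origin, $\Op(\eta)^*\zeta\to0$. Thus $P_h\zeta-\zeta\to0$ and $\langle\zeta,P_haP_h\zeta\rangle\to a$. This gives the limit of the norms, and the case $a=1$ gives fullness.

For (4), the operator $v'=eve+(1-e)v(1-e)$ satisfies $\|v'-v\|\to0$. Its cokernel projection $P'$ commutes with $e$, and $P'e$ is close to $P_heP_h$. Now $P'e$ is the cokernel projection of the left invertible operator $eve$ between the ranges of $e$. That operator is a compact perturbation of $\Op(\eta)\otimes e$. Hence $[P'e]=-\operatorname{ind}(\Op(\eta)\otimes e)=[e]$. The argument is unchanged after tensoring with $C(S^1)$.
\end{proof}

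\noindent{\bf Step III.} Define
\[
A_\hbar=P_h\big(\cK(\cF\otimes\Lambda^+)\otimes B\big)P_h,\qquad Q_\hbar(a)=P_h\hat aP_h .
\]
A continuous path of invariant projections is implemented by invariant partial isometries. So this field is equivariantly trivial over $(0,\hbar_0]$. Call its fibre $B'$. Let $\cA$ be the sum of $C_0((0,\hbar_0],B')$ and the sections $P_haP_h$, $a\in A$. By (1) and (3), it is the section algebra of a continuous field with $A_0=A$.

By (1), $P_h\hat a(1-P_h)\hat bP_h=O(h^4)$. We compress \eqref{eq:local} and use (2). This gives \eqref{eq:strict} with error $O(\hbar^{4/3})$.

The kernel of $\ev_0$ is a cone, so $\ev_0$ is an isomorphism on $K^H_\bullet$. By (3), $A_\hbar$ is equivariantly Morita equivalent to $B$. The resulting map
\[
K^H_\bullet(A)\xrightarrow{\ \ev_\hbar\circ\ev_0^{-1}\ }K^H_\bullet(A_\hbar)\cong K^H_\bullet(B)
\]
is independent of $\hbar$. By (4), it is induced by the inclusion $A\subset B$, so it is an isomorphism. This proves the first assertion of Theorem \ref{thm:main}.

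Now assume the multiplicity condition, and view $Q_\hbar$ as a map into $B'$. Since $\|Q_\hbar(a)\|\to\|a\|$, every irreducible representation has infinite multiplicity in $B'$ as well. Choose dense invariant unital $*$-subalgebras $\mathcal P\subset A^\infty$ and $\mathcal B\subset B'$. We take them of countable dimension, consisting of $G$-finite elements, with all multiplicities infinite and with $\mathcal P$ closed under the bracket. Write $\mathcal P_{\rm sa}$ as an increasing union of finite-dimensional invariant subspaces $\R1=F_0\subset F_1\subset\cdots$, and put $\hbar_k=2^{-k}\hbar_0$.

We construct a pointwise continuous path of equivariant unital real-linear bijections $Q'_\hbar:\mathcal P_{\rm sa}\to\mathcal B_{\rm sa}$ with
\begin{equation}\label{eq:track}
\|(Q'_\hbar-Q_\hbar)|_{F_k}\|<\hbar^2\qquad(\hbar\le\hbar_k).
\end{equation}
Start with any such bijection at $\hbar_0$, and suppose that the path has reached $\hbar_k$. By density and averaging, there is a piecewise linear path of equivariant unital maps $\phi_\hbar:F_{k+1}\to\mathcal B_{\rm sa}$ on $[\hbar_{k+1},\hbar_k]$ with three properties. It starts at $Q'_{\hbar_k}|_{F_{k+1}}$, it satisfies \eqref{eq:track} on $F_k$, and at its endpoint it satisfies \eqref{eq:track} on $F_{k+1}$.

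Perturb each new vertex by a small equivariant map with kernel $\R1$. Choose its range independent of the ranges of the unperturbed vertex and of all earlier vertices. Infinite multiplicity permits this, and it makes every $\phi_\hbar$ injective.

The path lies in a finite-dimensional invariant subspace. It therefore lifts to a path $\theta_\hbar$ of equivariant automorphisms of that subspace, starting at the identity, with $\phi_\hbar=\theta_\hbar\phi_{\hbar_k}$. Extend $\theta_\hbar$ by the identity on an invariant complement, and put $Q'_\hbar=\theta_\hbar Q'_{\hbar_k}$. This completes the induction.

The complexification of $Q'_\hbar$ maps $\mathcal P$ bijectively onto $\mathcal B$. By \eqref{eq:track}, it defines sections of the same field and satisfies \eqref{eq:strict}. Theorem \ref{thm:main} is proved. \qed

\section{Quantization with a trace}\label{sec:trace}

We prove Theorem \ref{thm:trace}, again in three steps. As in \cite{NNP}, the coefficients are twisted group algebras. We replace $\pi_1(M)$ by a group with the homology of $M$.

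\medskip
\noindent{\bf Step I.} Let $(D_s)_{s\ge0}$ be a separable continuous field of simple unital $G$-algebras, and write $D_I$ for its sections over a compact interval $I$. Let $E_s\to M$ be nonzero equivariant bundles of finitely generated projective Hilbert $D_s$-modules, with invariant unitary connections. Over each $I$, they are required to form a smooth bundle with connection over $D_I$. Suppose that the following hold for all subgroups $H\subset G$.
\begin{itemize}
\item[(a)] The curvature of $E_s$ is $-is\omega+O(1)$ as $s\to\infty$.
\item[(b)] Each evaluation $D_I\to D_s$ is an isomorphism on $K^H_\bullet$.
\item[(c)] The index of the spin$^c$ Dirac operator twisted by $E_0$ gives an isomorphism $K_H^\bullet(M)\to K^H_\bullet(D_0)$.
\end{itemize}

\begin{prop}\label{prop:toeplitz}
Under these hypotheses there is an equivariant strict quantization that preserves $K$-theory, in which $A_\hbar$ is Morita equivalent to $D_{1/\hbar}$.
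\end{prop}

\begin{proof}
We follow the spin$^c$ form of Toeplitz quantization \cite{BU,MM}, and include the estimates because the coefficients are $C^*$-modules. Norm estimates can be checked after tensoring with a faithful representation of $D_s$.

Let $\dim M=2n$, and fix an invariant compatible almost complex structure. Let $\mathbb S=\Lambda^{0,\bullet}T^*M$, with degree operator $\nu$. Choose an invariant unitary Clifford connection with $\langle\nabla1,1\rangle=0$. The Dirac operator $\cD$ on $L^2(M,\mathbb S\otimes E_s)$ is regular and self-adjoint with compact resolvent \cite{MF}. By (a), the Lichnerowicz formula reads
\begin{equation}\label{eq:lich}
\cD^2=\nabla^*\nabla+s(2\nu-n)+O(1).
\end{equation}
Apply this formula with coefficient bundle $\mathbb S\otimes E_s$ to sections of the form $1\otimes\sigma$. Positivity of the square gives $\nabla^*\nabla\ge ns-C$ on $\mathbb S\otimes E_s$. Hence $\cD^2\ge2s\nu-C$.

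For large $s$ it follows that $\cD^2\ge s$ in odd degree, and therefore on the complement of $\ker\cD$. So the kernel is a finitely generated projective module. The same holds over compact intervals of large $s$. The kernel projection $\Pi$ satisfies
\begin{equation}\label{eq:Pi}
\|\nu^{1/2}\Pi\|=O(s^{-1/2}),\qquad\|\nabla\Pi\|=O(s^{1/2}).
\end{equation}
Put $\hbar=1/s$, $A_\hbar=\End_{D_s}(\ker\cD)$ and $T_f=\Pi f\Pi$.

For smooth $g$, the commutator $[\nabla^*\nabla,c(dg)]$ has order one. The operator $[\nu,c(dg)]-c(dg)$ vanishes in degree zero. By \eqref{eq:lich} and \eqref{eq:Pi},
\[
(\cD^2-2s)c(dg)\Pi=O(s^{1/2}),\qquad\text{so}\qquad
\cD^{-2}c(dg)\Pi=\tfrac\hbar2c(dg)\Pi+O(\hbar^{3/2}).
\]
Since $(1-\Pi)g\Pi=\cD^{-1}c(dg)\Pi$, we obtain
\[
T_fT_g-T_{fg}=\Pi c(df)\cD^{-2}c(dg)\Pi=\tfrac\hbar2\Pi c(df)c(dg)\Pi+O(\hbar^{3/2}).
\]
The compression of $c(df)c(dg)$ to degree zero is $-\langle df,dg\rangle+i\{f,g\}$. This fixes our sign convention for the bracket; for the other convention, replace $\omega$ by $-\omega$. Let $\Delta$ be the positive Laplacian, so that $\Delta(fg)=f\Delta g+g\Delta f-2\langle df,dg\rangle$. By \eqref{eq:Pi}, the map
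\[
Q_\hbar(f)=T_{f+\hbar\Delta f/4}
\]
satisfies \eqref{eq:strict} with error $O(\hbar^{3/2})$.

Next we show that $\|T_f\|\to\|f\|_\infty$. In normal coordinates $z$ at a point $m$, trivialize the bundles by radial parallel transport. By (a), the connection form of $E_s$ differs from that of the constant field $-is\omega_m$ by $O(s|z|^2+|z|)$. Let $\sigma$ be a normalized cutoff of $e^{-s|z|^2/4}\,1\otimes\xi$, where $\xi$ is a unit vector in the fibre. The constant-field Dirac operator annihilates this Gaussian, so $\|\cD\sigma\|=O(1)$ and $\|(1-\Pi)\sigma\|=O(s^{-1/2})$. Thus $\langle\sigma,T_f\sigma\rangle\to f(m)$. The sections $T_f$, together with the sections vanishing at $0$, therefore define a continuous field with $A_0=C(M)$.

The kernels are nonzero and the $D_s$ are simple. So the restriction of $\cA$ to a compact interval in $(0,\hbar_0]$ is equivariantly Morita equivalent to the corresponding $D_I$. By (b), the ideal of sections over $[\epsilon,\hbar_0]$ that vanish at $\epsilon$ has zero $K^H_\bullet$. Letting $\epsilon\to0$ shows that $\ev_0$ is an isomorphism on $K^H_\bullet$.

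Let $e$ be a smooth $H$-invariant projection over $M$, or a loop of them. The operator $\cD'=e\cD e+(1-e)\cD(1-e)$ differs from $\cD$ by $O(1)$. Its kernel projection therefore differs from $\Pi$ by $O(s^{-1/2})$. Hence $T_e$ represents the index of $e\cD e$ for large $s$. By (b), it follows that $\ev_\hbar\circ\ev_0^{-1}$ is the index map of $E_{1/\hbar}$ for every $\hbar$. This map is an isomorphism by (b) and (c).
\end{proof}

\noindent{\bf Step II.} We construct $D_s$ and $E_s$.

\smallskip
\emph{The group.} Triangulate $M$ equivariantly, so that the stabilizer of each simplex fixes it pointwise and some vertex has a free orbit. Leary's metric Kan--Thurston theorem \cite{Le} gives a finite locally CAT(0) cube complex $X$ and a map $\varphi:X\to M$. The construction is functorial. It assigns a subcomplex $X_Y$ to each subcomplex $Y\subset M$, compatibly with unions and intersections, and each map $X_Y\to Y$ is a homology isomorphism.

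In particular, $G$ acts on $X$, and the stabilizer of a simplex $\sigma$ acts trivially on $X_\sigma$. Induction over the orbits of simplices shows that $\varphi$ induces isomorphisms on $H$-equivariant $K$-homology, and on $H$-equivariant $K$-theory with coefficients in any $H$-algebra.

Leary also constructs a finite acyclic locally CAT(0) cube complex with infinite fundamental group $R$. Attach two copies of it to $X$ at each vertex of a free orbit. The properties above persist.

Let $\Gamma$ be the group of all lifts of elements of $G$ to the universal cover $\tilde X$. Let $\pi:\Gamma\to G$ be the quotient map, and put $\Gamma_H=\pi^{-1}(H)$. The group $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex. So it is exact \cite{CN} and has the Haagerup property \cite{NR}. By \cite{HK}, each $\Gamma_H$ satisfies the Baum--Connes conjecture with coefficients.

Moreover, $\Gamma$ has $R*R$ as a free factor, so it is $C^*$-simple \cite{PS}. We use this through the following theorem of Bryder and Kennedy \cite{BK}. In a reduced twisted crossed product of a unital algebra by a $C^*$-simple group, the maximal ideals correspond to the maximal invariant ideals of the algebra, and the tracial states correspond to its invariant tracial states.

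\smallskip
\emph{The field of a line bundle.} Let $L$ be an equivariant Hermitian line bundle on $M$. Its pull-back to $\tilde X$ is trivial. Write the action of $\Gamma$ on it as
\[
\gamma(y,\lambda)=(\gamma y,e^{2\pi ib_\gamma(y)}\lambda),
\]
with continuous real functions $b_\gamma$ and $b_1=0$. Then
\[
n(\gamma,\gamma')=b_\gamma(\gamma'y)+b_{\gamma'}(y)-b_{\gamma\gamma'}(y)
\]
is an integer-valued cocycle, independent of $y$. Replacing $b_\gamma$ by $tb_\gamma$ gives a projective action on the trivial line bundle. Denote this projectively equivariant bundle by $\tilde L^t$.

Let $\cZ$ be the Jiang--Su algebra. For $0\le t\le1$ put
\[
D^L_t=\big(C(G)\rtimes_{r,\,e^{-2\pi itn}}\Gamma\big)\otimes\cZ,
\]
where $\Gamma$ acts on $C(G)$ by left translation. Right translation gives an action $\rho$ of $G$ that fixes the canonical unitaries $u_\gamma$. These algebras are exact and simple, and each has a unique tracial state. They form a continuous field because $\Gamma$ is exact. Both end fibres equal the untwisted algebra $D_0$, which does not depend on $L$.

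Let $e\in C(G)$ be the characteristic function of $1$. It is a full projection, and
\[
e(D^L_t\rtimes H)e=C^*_r(\Gamma_H,e^{-2\pi itn})\otimes\cZ.
\]
For a group satisfying the Baum--Connes conjecture with coefficients, the evaluation maps along a homotopy of cocycles are isomorphisms in $K$-theory \cite[\S1]{ELPW}. So $D^L$ satisfies (b).

The group $\Gamma$ acts on $\tilde L^t\otimes eD^L_t$ by $\gamma\otimes u_\gamma\rho_{\pi(\gamma)}$, since the two cocycles cancel. The quotient by $\pi_1(X)$ is a $G$-equivariant bundle $\cM_t$ on $X$. These bundles form a bundle $\cM$ over $D^L_{[0,1]}$, and
\[
\cM_1=\varphi^*L\otimes\cM_0.
\]
The bundle $\cM_0$ is the Mishchenko bundle. Pairing with it is the assembly map
\begin{equation}\label{eq:assembly}
K^H_\bullet(X)=K_\bullet^{\Gamma_H}(\tilde X)\xrightarrow{\ \cong\ }K_\bullet(C^*_r\Gamma_H)=K^H_\bullet(D_0).
\end{equation}

\smallskip
\emph{Descent to $M$.} There is a unique class $\xi^L\in K_0^G(C(M)\otimes D^L_{[0,1]})$ with $\varphi^*\xi^L=[\cM]$. Its values at the two ends are $\xi_0$ and $[L]\xi_0$, where $\xi_0$ does not depend on $L$. We show that these classes are represented by bundles.

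We use two facts about a unital exact $\cZ$-stable algebra \cite{Ji,Ro}; quasitraces on it are traces by \cite{Haa}. First, if $p,q$ are projections in its matrix algebras, $p$ is full and $\tau(q)<\tau(p)$ for all tracial states, then $q$ is equivalent to a subprojection of $p$. Second, full projections with the same $K_0$-class are equivalent.

Apply these facts to $C=(C(M)\otimes D^L_{[0,1]})\rtimes G$. The corner $eCe$ is a reduced twisted crossed product of $C(M\times[0,1])$ by $\Gamma$, tensored with $\cZ$. By \cite{BK}, every tracial state of $C$ comes from an invariant measure on $M\times[0,1]$, and every simple quotient of $C$ has a tracial state. At each point $(m,t)$ the underlying class of $\xi^L$ is $[e]$. Hence every tracial state is strictly positive on $\xi^L$.

Write $\xi^L=[p]-[q]$ with $p$ full. The first fact shows that $\xi^L$ is the class of a projection, and thus of an equivariant bundle $E^L$. This projection is full because every simple quotient has a trace. In the same way, $\xi_0$ is the class of a bundle $E_0$, and both $E_0$ and $L\otimes E_0$ correspond to full projections. The second fact gives
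\begin{equation}\label{eq:ends}
E^L_0\cong E_0,\qquad E^L_1\cong L\otimes E_0 .
\end{equation}
We take the bundles to be smooth, and the isomorphisms to be smooth and unitary. Fix invariant unitary connections on $E_0$ and $L$. Lifting and averaging gives such a connection on $E^L$ for which \eqref{eq:ends} preserves connections.

\smallskip
\emph{Concatenation.} Since $G$ is finite, $H^2(M;\R)^G=H^2_G(M;\Z)\otimes\R$. So there are equivariant line bundles $L_1,\dots,L_r$, with invariant connections of curvature $-i\omega_j$, and numbers $a_j>0$ such that $[\omega]=\sum a_j[\omega_j]$. After changing the connection on $L_1$, we have $\omega=\sum a_j\omega_j$.

Put $a=\sum a_j$. List the numbers $k/a_j$, for $k\ge1$ and $1\le j\le r$, in increasing order, and let $j_1,j_2,\dots$ be the corresponding indices. Among the first $m$ terms, the index $j$ occurs $ma_j/a+O(1)$ times. For $s=(m+t)/a$ with $0\le t\le1$, put
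\[
D_s=D_t^{L_{j_{m+1}}},\qquad
E_s=L_{j_1}\otimes\cdots\otimes L_{j_m}\otimes E_t^{L_{j_{m+1}}}.
\]
The pieces fit together by \eqref{eq:ends}. Only finitely many bundles $E^{L_j}$ occur, so (a) holds. Property (b) passes from the pieces to their union by the Mayer--Vietoris sequence. The index map in (c) is the composite
\[
K_H^\bullet(M)\xrightarrow{\ \cong\ }K^H_\bullet(M)
\xrightarrow{\ \varphi_*^{-1}\ }K^H_\bullet(X)
\xrightarrow{\ \eqref{eq:assembly}\ }K^H_\bullet(D_0),
\]
where the first arrow is Poincar\'e duality \cite{Kas}. So (c) holds, and Proposition \ref{prop:toeplitz} applies.

\medskip
\noindent{\bf Step III.} By Morita equivalence, each $A_\hbar$ with $\hbar>0$ is simple and exact with a unique tracial state. Taking the trace of a commutator gives $\tau_\hbar(T_{\{f,g\}})\to0$. Every limit of the probability measures $f\mapsto\tau_\hbar(T_f)$ is therefore invariant under all Hamiltonian flows. So it is the normalized Liouville measure.

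It remains to make the range dense. Take a coordinate chart whose $G$-translates are disjoint. In a compact part of it, choose disjoint balls of radii $r_k\le2^{-k}$. In the $k$th ball, choose a rescaled real bump function $\phi_k$ and a third-order finite difference $\lambda_k$ with $\lambda_k(\phi_k)=1$. Then
\[
|\lambda_k(f)|\,\|\phi_k\|_{C^2}\le Cr_k\|f\|_{C^3}.
\]
Let $b_k\in\cA$ be self-adjoint contractions such that every tail of the sequence spans a dense subspace. Let $\theta$ be a continuous real function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Replace $Q_\hbar(f)$ by
\[
Q_\hbar(f)+\sum_k\theta(k\hbar)\sum_{g\in G}\lambda_k(g^{-1}f)\;g\big(b_k(\hbar)-Q_\hbar(\phi_k)\big).
\]
The added series converges uniformly and is $O(2^{-1/\hbar})$. It is equivariant and $*$-linear, and it vanishes on constants. The new map sends $\phi_k$ to $b_k(\hbar)$ whenever $k\ge2/\hbar$, so its range is dense. Theorem \ref{thm:trace} is proved. \qed

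\section{Examples}\label{sec:ex}

\subsection{The two-sphere}
Give $S^2$ the round symplectic form of area $2\pi$. For the rotation action of $SU(2)$, Theorem \ref{thm:main} gives an equivariant quantization over an interval with
\[
K_0(A_\hbar\rtimes SU(2))\cong R(U(1)),\qquad K_1(A_\hbar\rtimes SU(2))=0.
\]
All multiplicities in $C^\infty(S^2)$ are at most one, and by \cite{W} there is no equivariant strict deformation quantization.

For a cyclic rotation group $\Z_m$, Theorem \ref{thm:trace} gives simple algebras with a unique trace such that
\[
K_0(A_\hbar\rtimes\Z_m)\cong\Z^{2m},\qquad K_1(A_\hbar\rtimes\Z_m)=0.
\]
For the trivial group, we can carry out Section \ref{sec:trace} with the single line bundle $L$ of degree one. Since $\cM_t$ is locally the product of $\tilde L^t$ and a flat bundle, its tracial Chern character is $\varphi^*e^{tc_1(L)}$. So $E_s$ has rank $1$ and degree $s$. By the index theorem for traces \cite{Sch}, the bundle $L^k$ has index $s+k+1$. Therefore
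\[
K_0(A_\hbar)\cong\Z^2,\qquad K_1(A_\hbar)=0,\qquad
\tau_\hbar(K_0(A_\hbar))=\frac{\Z+\hbar\Z}{1+\hbar}.
\]
As for rotation algebras, uncountably many isomorphism classes occur in the family.

\subsection{The four-sphere}
Let $\Z_2$ act on $S^4\subset\R^5$ by changing the signs of two coordinates. Tang and Yao \cite{TY} computed the equivariant $K$-groups of the $\theta$-deformation of this action. By Theorem \ref{thm:main}, \emph{every} invariant Poisson structure on $S^4$ has an equivariant strict deformation quantization with the same groups:
\[
K_0(A_\hbar\rtimes\Z_2)\cong\Z^4,\qquad K_1(A_\hbar\rtimes\Z_2)=0 .
\]

\begin{remark}
Theorem \ref{thm:main} does not use the Jacobi identity, which is a condition of second order. Its deformed products depend on choices, and when $\alpha$ is a group action its fibres are in general different from Rieffel's. In Theorem \ref{thm:trace} we do not claim that the range of $Q_\hbar$ is closed under multiplication. We have not determined whether that theorem extends to compact groups of positive dimension with a free orbit of positive codimension.
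\end{remark}

\begin{thebibliography}{99}
\bibitem{BC} B. Blackadar and J. Cuntz, The structure of stable algebraically simple $C^*$-algebras, Amer. J. Math. 104 (1982).
\bibitem{BMS} M. Bordemann, E. Meinrenken and M. Schlichenmaier, Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits, Comm. Math. Phys. 165 (1994).
\bibitem{BU} D. Borthwick and A. Uribe, Almost complex structures and geometric quantization, Math. Res. Lett. 3 (1996).
\bibitem{BK} R. S. Bryder and M. Kennedy, Reduced twisted crossed products over $C^*$-simple groups, Int. Math. Res. Not. (2018).
\bibitem{CN} S. Campbell and G. Niblo, Hilbert space compression and exactness of discrete groups, J. Funct. Anal. 222 (2005).
\bibitem{ELPW} S. Echterhoff, W. L\"uck, N. C. Phillips and S. Walters, The structure of crossed products of irrational rotation algebras by finite subgroups of $SL_2(\Z)$, J. Reine Angew. Math. 639 (2010).
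\bibitem{Haa} U. Haagerup, Quasitraces on exact $C^*$-algebras are traces, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).
\bibitem{Haw} E. Hawkins, An obstruction to quantization of the sphere, Comm. Math. Phys. 283 (2008).
\bibitem{HK} N. Higson and G. Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, Invent. Math. 144 (2001).
\bibitem{Ji} X. Jiang, Nonstable $K$-theory for $\cZ$-stable $C^*$-algebras, arXiv:math/9707228.
\bibitem{Kas} G. Kasparov, Equivariant $KK$-theory and the Novikov conjecture, Invent. Math. 91 (1988).
\bibitem{Le} I. J. Leary, A metric Kan--Thurston theorem, J. Topol. 6 (2013).
\bibitem{Li} H. Li, Strict quantizations of almost Poisson manifolds, Comm. Math. Phys. 257 (2005).
\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse Inequalities and Bergman Kernels}, Birkh\"auser, 2007.
\bibitem{MF} A. S. Mishchenko and A. T. Fomenko, The index of elliptic operators over $C^*$-algebras, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).
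\bibitem{NNP} T. Natsume, R. Nest and I. Peter, Strict quantizations of symplectic manifolds, Lett. Math. Phys. 66 (2003).
\bibitem{NT} S. Neshveyev and L. Tuset, Quantized algebras of functions on homogeneous spaces with Poisson stabilizers, Comm. Math. Phys. 312 (2012).
\bibitem{NR} G. Niblo and L. Reeves, Groups acting on CAT(0) cube complexes, Geom. Topol. 1 (1997).
\bibitem{PS} W. Paschke and N. Salinas, $C^*$-algebras associated with free products of groups, Pacific J. Math. 82 (1979).
\bibitem{Pi} M. Pimsner, A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$, Fields Inst. Commun. 12 (1997).
\bibitem{R1} M. Rieffel, Deformation quantization for actions of $\R^d$, Mem. Amer. Math. Soc. 106 (1993).
\bibitem{R2} M. Rieffel, $K$-groups of $C^*$-algebras deformed by actions of $\R^d$, J. Funct. Anal. 116 (1993).
\bibitem{R3} M. Rieffel, Questions on quantization, Contemp. Math. 228 (1998).
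\bibitem{Ro} M. R{\o}rdam, The stable and the real rank of $\cZ$-absorbing $C^*$-algebras, Internat. J. Math. 15 (2004).
\bibitem{Sch} T. Schick, $L^2$-index theorems, $KK$-theory, and connections, New York J. Math. 11 (2005).
\bibitem{TY} X. Tang and Y.-J. Yao, $K$-theory of equivariant quantization, arXiv preprint (2011).
\bibitem{W} A. Wassermann, Ergodic actions of compact groups on operator algebras III, Invent. Math. 93 (1988).
\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
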